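\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Gorenstein local rings determined by the leading form of their inverse system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Rossi proved that an Artinian Gorenstein local algebra of socle degree three is determined by its Hilbert function and a cubic form. We extend their theorem to a statement valid in every socle degree, and we deduce that in socle degree four the algebras are classified by a quartic form together with a class of cubic forms. We then ask for which Hilbert functions the leading form alone is enough. We give the complete list in socle degree at most five and, in every socle degree, among SI-sequences. In particular we confirm an expectation of Masuti and Rossi on non-unimodal Hilbert functions.
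\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero. Graded Artinian Gorenstein $K$-algebras of socle degree $s$ correspond to forms of degree $s$ up to linear changes of coordinates. A local algebra $A$ corresponds instead to a polynomial, and the group involved is much larger. The leading form of this polynomial defines a graded Gorenstein algebra $Q_A(0)$, which is the associated graded ring of $A$ when the Hilbert function is symmetric.

By a \emph{Gorenstein sequence} we mean the Hilbert function $H=\{1,h_1,\dots,h_s\}$ of an Artinian Gorenstein local $K$-algebra. We call $H$ \emph{determining} if any two such algebras with Hilbert function $H$ and isomorphic $Q(0)$ are isomorphic. For these sequences the local classification reduces to a projective one. A symmetric $H$ is determining exactly when all its algebras are \emph{canonically graded}, that is, isomorphic to their associated graded rings.

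The main theorem of Elias and Rossi in \cite{ER12} says that $\{1,m,n,1\}$ is determining. Apart from the trivial cases $s\le 2$, the sequences
\begin{equation}\label{list}
\{1,m,n,1\},\qquad \{1,m,1,\dots,1\},\qquad \{1,n,\tbinom{n+1}{2},n,1\}
\end{equation}
are known to have this property. The second is due to Sally \cite{Sal79} and the third to Elias and Rossi \cite{ER15}. In the opposite direction, examples were given in \cite{ER12,ER15}, and Jelisiejew \cite{Jel17} showed that general compressed algebras are rarely canonically graded. The closest earlier result is that of Masuti and Rossi \cite[Theorem 3]{MR18}: if $h\ge n$, then $\{1,n,h,n,1\}$ is determining only for $h=\binom{n+1}{2}$. They expected the assumption $h\ge n$ to be unnecessary.

\vskip 2mm
Our main result, Theorem \ref{MAIN}, shows that \emph{the list \eqref{list} is complete for all Gorenstein sequences with $3\le s\le 5$, symmetric or not, and in every socle degree $s\geq 3$ for the sequences obtained from an SI-sequence by increasing $h_1$ arbitrarily}. Recall that the SI-sequences are the Hilbert functions of the graded Gorenstein algebras with the weak Lefschetz property \cite{Har95}. They include all symmetric Gorenstein sequences with $h_1\le3$ \cite{Sta78}. The theorem also covers all symmetric unimodal Gorenstein sequences with $s\le 7$, which need not be SI-sequences \cite{MZ}. The key step is the symmetric case, Theorem \ref{sym}, which contains the statement expected by Masuti and Rossi. We believe that \eqref{list} is complete without any restriction, but we do not prove this; see Remark \ref{open}.

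Although the leading form is rarely enough, the theorem of \cite{ER12} does extend to every Hilbert function. By Theorem \ref{low}, among algebras whose relations have order greater than $t$, the terms of degree at most $t+1$ of the polynomial do not affect the isomorphism class. The case $s=3$, $t=1$ is the theorem of \cite{ER12}. The case $s=4$, $t=1$ reduces the classification in socle degree four to a linear one (Corollary \ref{four}). Under the additional assumption $h_{s-1}=h_1$, Theorem \ref{low} is Jelisiejew's result on $t$-compressed algebras \cite{Jel17}. We show that the bound $t+1$ is optimal for every SI-sequence with $h_1\ge2$ and $s\ge t+3$, where $t+1$ is the least order of a relation.

\vskip 2mm
Our main tool is the group action on inverse systems studied by Emsalem \cite{Ems78} and Jelisiejew \cite{Jel17}, which we recall in Section 2. In Section 3 we add a power of one variable to a form having low degree in that variable. This idea comes from the examples in \cite{ER15,MR18}. What is new is that a suitable form exists for each of the Hilbert functions considered. Section 4 removes the symmetry assumption.

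\section{Inverse system and isomorphism classes}

Let $R=K[\![x_1,\dots,x_m]\!]$ have maximal ideal $\M$, and let $P=K[y_1,\dots,y_m]$. We write $R_i$ and $P_i$ for the spaces of forms of degree $i$. The ring $R$ acts on $P$ by $x_i\circ g=\partial g/\partial y_i$. The pairing $\langle\sigma,g\rangle=(\sigma\circ g)(0)$ satisfies
\begin{equation}\label{adj}
\langle\sigma,y_ig\rangle=\langle\partial\sigma/\partial x_i,g\rangle .
\end{equation}

We use the following standard facts \cite{Ems78,Iar94}. The Artinian Gorenstein quotients of $R$ of socle degree $s$ are the rings $A_f=R/\Ann(f)$ with $f\in P$ of degree $s$. Let $\m$ be the maximal ideal of $A_f$. The map $\sigma\mapsto\sigma\circ f$ identifies $A_f$ with $R\circ f$, the ideal $\m^i$ with $\M^i\circ f$, and $(0:\m^{i+1})$ with $(R\circ f)\cap P_{\le i}$. The bilinear form $\langle\sigma\tau,f\rangle$ is non degenerate on $A_f$, and $\m^i$ is the orthogonal complement of $(0:\m^i)$. The number $h_i$ is the dimension of the space spanned by the leading forms of the elements of degree $i$ in $R\circ f$.

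We have $\Ann(f)\subseteq\M^{t+1}$ if and only if $P_{\le t}\subseteq R\circ f$. When this holds for $t=1$ we call $f$ \emph{non degenerate}. If $F$ is the leading form of $f$, then $Q(0)=A_F$, and its embedding dimension is $h_{s-1}\le h_1$. If the Hilbert function is symmetric, then $\gr_\m(A_f)=A_F$.

Fix $s\ge 2$. An automorphism $x_i\mapsto x_i+D_i$ of $R$ acts on $P_{\le s}$ by
\begin{equation}\label{aut}
f\longmapsto\sum_\alpha\frac{y^\alpha}{\alpha!}\,(D^\alpha\circ f),
\end{equation}
and a unit $u$ acts by $f\mapsto u\circ f$. These maps generate a linear algebraic group $\Gamma$. By \cite[Section 2]{Jel17}, we have $A_f\simeq A_g$ if and only if $f$ and $g$ lie in the same $\Gamma$-orbit, and the tangent space at $f$ to its orbit is
$$T(f)=R\circ f+P_1\cdot(\M\circ f).$$
For a form $F$ of degree $s$ we put $N(F)=P_1\cdot(R_2\circ F)\subseteq P_{s-1}$.

\begin{lemma}\label{top}
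Let $f$ have components $F\ne0$ and $G$ in degrees $s$ and $s-1$. The orbit of $f$ contains a polynomial with components $F'$ and $G'$ in these degrees if and only if
\begin{equation}\label{equiv}
F'=\gamma F\quad\text{and}\quad G'-\kappa\,\gamma G\in N(F')
\end{equation}
for some $\gamma\in GL_m(K)$ and $\kappa\in K^*$.
\end{lemma}

\begin{proof}
The automorphisms with all $D_i\in\M^2$ and the units with constant term $1$ generate a normal subgroup $U$ of $\Gamma$. Every element of $\Gamma$ is the product of an element of $U$, a linear substitution and a scalar. Euler's formula gives $R_1\circ F\subseteq N(F)$. Together with \eqref{aut}, this shows that $U$ fixes $F$ and changes $G$ precisely by the elements of $N(F)$. Finally, multiplication by $\kappa^s$ followed by the substitution $y_i\mapsto\kappa^{-1}y_i$ fixes $F$ and multiplies $G$ by $\kappa$.
\end{proof}

\begin{lemma}\label{test}
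Let $f,G\in P_{\le s}$. If $G\notin T(f)$, then $A_{f+\kappa G}\not\simeq A_f$ for all but finitely many $\kappa\in K$. This is the case if $x^r\circ f=0$ and $\langle x^{r+1},G\rangle\ne0$ for some $x\in R_1$ and $r\ge1$.
\end{lemma}

\begin{proof}
The orbit of $f$ meets the line $f+KG$ in a locally closed set containing $f$. If this set is infinite, then it is open in the line, and so $G\in T(f)$. If $x^r\circ f=0$, then $x^{r+1}$ is orthogonal to $T(f)$ by \eqref{adj}.
\end{proof}

The next proof is an open orbit argument of the kind introduced by Mather in singularity theory.

\begin{theorem}\label{low}
Let $1\le t<s$, and let $f,g\in P$ be polynomials of degree $s$ whose annihilators are contained in $\M^{t+1}$. If $f-g\in P_{\le t+1}$, then $A_f\simeq A_g$.
\end{theorem}

\begin{proof}
The subspace $P_{\le t+1}$ is $\Gamma$-stable. Let $\Gamma'$ be the stabilizer of the common class of $f$ and $g$ in $P_{\le s}/P_{\le t+1}$. It acts on the affine space $X=f+P_{\le t+1}$. In characteristic zero its Lie algebra consists of the $\xi\in\operatorname{Lie}\Gamma$ with $\xi f\in P_{\le t+1}$. Hence the tangent space to $\Gamma'f$ at $f$ is $T(f)\cap P_{\le t+1}$.

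Since $P_{\le t}\subseteq R\circ f$ and $t<s$, we have $P_{\le t}\subseteq\M\circ f$. Therefore $P_{\le t+1}\subseteq T(f)$, and the smooth variety $\Gamma'f$ is open in $X$. The same holds for $\Gamma'g$. As $X$ is irreducible, the two orbits coincide.
\end{proof}

\begin{corollary}\label{four}
The isomorphism classes of Artinian Gorenstein local algebras of embedding dimension $m$ and socle degree four are in bijection with the pairs $(F,G)\in P_4\times P_3$, $F\ne0$, modulo the relation \eqref{equiv}.
\end{corollary}

\begin{proof}
To a non degenerate polynomial of degree four we attach its components of degrees four and three. By Lemma \ref{top} and Theorem \ref{low} with $t=1$, this induces a well defined injective map on isomorphism classes.

For surjectivity put $f=F+G$ and $E=\{\sigma\in\M:\M^2\sigma\circ f=0\}$. For $q\in P_2$, the bilinear form $\langle\sigma\tau,f+q\rangle$ on $E$ descends to $E/(E\cap\M^2)$. On this space $q$ contributes an arbitrary symmetric form, so we can choose $q$ making the total form non degenerate. The ideal $\Ann(f+q)$ lies in $E$ and is orthogonal to $E$. Hence it lies in $\M^2$, and $f+q$ is non degenerate.
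\end{proof}

\section{Gorenstein Artin algebras with symmetric Hilbert function}

We first describe perturbations of a form which preserve the associated graded ring.

\begin{lemma}\label{perturb}
Let $F$ be a form of degree $s$ with $I=\Ann(F)\subseteq\M^{t+1}$. Let $G$ be a form of degree $j<s$ such that $I^2\circ G=0$ and $2j\le s+2t+1$. Then the associated graded ring of $A_{F+G}$ is $A_F$.
\end{lemma}

\begin{proof}
Put $f=F+G$. For $k\le t$ we have $R_{s-k}\circ F=P_k$, so $P_{\le k}\subseteq\M^{s-k}\circ f$ by induction on $k$.

Let $0\ne\sigma\in I$ be homogeneous of degree $i$, so that $i\ge t+1$. The form $\sigma\circ G$ is annihilated by $I$, hence $\sigma\circ G=\tau\circ F$ for some $\tau\in R_{i+s-j}$. Then $(\sigma-\tau)\circ f=-\tau\circ G$ is zero or has degree $2j-s-i\le t$. It therefore equals $\rho\circ f$ for some $\rho\in\M^{i+2(s-j)}$. Thus $\sigma$ is the initial form of $\sigma-\tau-\rho\in\Ann(f)$. Conversely, the initial form of any element of $\Ann(f)$ annihilates $F$.
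\end{proof}

To combine this with Lemma \ref{test}, we need a form with prescribed Hilbert function which is annihilated by a low power of a linear form. Put $d=\lfloor s/2\rfloor$. A symmetric sequence $\{1,h_1,\dots,h_s\}$ is an \emph{SI-sequence} if
\begin{equation}\label{diff}
\{1,\;h_1-1,\;h_2-h_1,\;\dots,\;h_d-h_{d-1}\}
\end{equation}
is the Hilbert function of a standard graded Artinian algebra. Such sequences are usually realized by Gorenstein quotients of reduced points, as in \cite{Har95}. We use instead Hartshorne's lifting of monomial ideals \cite{Hart66} in all variables but one.

\begin{proposition}\label{SI}
Let $H$ be an SI-sequence with $h_1=n\ge2$, and let $R$ have $n$ variables. Let $t$ be the largest integer such that $h_i=\dim R_i$ for all $i\le t$. Then $t\le d$, and there is a form $F$ such that $A_F$ has Hilbert function $H$ and $x_1^{t+1}\circ F=0$.
\end{proposition}

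\begin{proof}
Symmetry gives $t\le d$. By Macaulay's theorem, \eqref{diff} is the Hilbert function of the quotient of $K[x_1,\dots,x_{n-1}]$ by a lex-segment ideal. This ideal is non-zero in degree $t+1$, so it contains $x_1^{t+1}$. Let $\mathcal O$ be the set of monomials outside it.

For each $\beta=(\beta_2,\dots,\beta_{n-1})$ with $x^\beta\in\mathcal O$, let $e_\beta\le t$ be the largest $e$ such that $x_1^ex^\beta\in\mathcal O$. Define
$$F=\sum_\beta y_1^{e_\beta}\,(\beta_2y_2+\dots+\beta_{n-1}y_{n-1}+y_n)^{s-e_\beta}.$$
Clearly $x_1^{t+1}\circ F=0$. To compute the Hilbert function, consider
$$\pi:K[x_1,\dots,x_n]\longrightarrow C=\prod_\beta K[\varepsilon]/(\varepsilon^{e_\beta+1}),\qquad \pi(\sigma)=\big(\sigma(\varepsilon,\beta,1)\big)_\beta .$$
This map is surjective by the Chinese remainder theorem, and $\dim C=|\mathcal O|$. Moreover, $\pi(R_i)$ is the image of the polynomials of degree at most $i$ in $x_1,\dots,x_{n-1}$.

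If a monomial $x_1^ex^\delta$, with $\delta=(\delta_2,\dots,\delta_{n-1})$, is not in $\mathcal O$, then
$$x_1^e\prod_{i=2}^{n-1}\ \prod_{k=0}^{\delta_i-1}(x_i-k)\in\ker\pi .$$
Indeed, the double product vanishes at $\beta$ unless $\beta\ge\delta$ componentwise, and in that case $e>e_\beta$. By induction on the degree, the monomials of $\mathcal O$ of degree at most $i$ span $\pi(R_i)$. They are independent, since $\mathcal O$ spans $C$. Hence $\dim\pi(R_i)=h_i$ for $i\le d$, and $\pi(R_i)=C$ for $i\ge d$.

For $\sigma\in R_s$ we have $\langle\sigma,F\rangle=\omega(\pi(\sigma))$, where
$$\omega\big((u_\beta)_\beta\big)=\sum_\beta e_\beta!\,(s-e_\beta)!\cdot(\text{coefficient of }\varepsilon^{e_\beta}\text{ in }u_\beta).$$
The bilinear form $\omega(uv)$ is non degenerate on $C$. For $i\le d$ we have $\pi(R_{s-i})=C$, so the pairing $\langle\sigma\tau,F\rangle$ on $R_i\times R_{s-i}$ has rank $h_i$. This rank is $\dim(A_F)_i$, and symmetry gives the remaining degrees.
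\end{proof}

For the other sequences we use the failure of the Lefschetz property. The following lemma is a variant of the Gordan--Noether argument; compare \cite{BFP}. The subspace $Z$ will be needed in Section 4.

\begin{lemma}\label{square}
Let $G$ be a form of degree at least four, let $Z\subseteq R_1$ be a subspace, and put $J=\{\sigma\in R_2:(\sigma ZR_1)\circ G=0\}$. Assume that for every $\ell\in R_1$ there is a non-zero $z\in Z$ with $\ell z\in J$. Then $z^2\circ G=0$ for some non-zero $z\in Z$.
\end{lemma}

\begin{proof}
Let $\varphi_\ell:Z\to R_2/J$ be multiplication by $\ell$. Choose $\ell$ so that the rank of $\varphi_\ell$ is as large as possible, and take $0\ne z\in\ker\varphi_\ell$. For each $v\in R_1$ we have $\varphi_v(z)\in\operatorname{im}\varphi_\ell$, since otherwise $\varphi_{\ell+\kappa v}$ would have larger rank for general $\kappa$. So $vz-\ell z'\in J$ for some $z'\in Z$. For all $w\in R_1$ it follows that
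$$(vz)(zw)\circ G=(\ell z')(zw)\circ G=(\ell z)(z'w)\circ G=0 .$$
Thus $R_2$ annihilates the form $z^2\circ G$ of degree at least two, which must be zero.
\end{proof}

\begin{theorem}\label{sym}
Let $H$ be a symmetric Gorenstein sequence of socle degree $s$ with $h_1=n$. Assume that $H$ is an SI-sequence, or that $s\le5$, or that $s\le7$ and $H$ is unimodal. Then every Artinian Gorenstein local algebra with Hilbert function $H$ is canonically graded if and only if $s\le3$, or $n=1$, or $H=\{1,n,\binom{n+1}{2},n,1\}$.
\end{theorem}

\begin{proof}
The case $n\le1$ is clear. In the other listed cases, apply Theorem \ref{low} to $f$ and its leading form, with $t=1$ if $s\le3$ and $t=2$ if $s=4$.

Assume now that we are in none of the listed cases, and work in $n$ variables.

\medskip\noindent{\bf Claim.} There are a form $F$ with Hilbert function $H$, a non-zero $x\in R_1$ and an integer $t\ge1$ such that
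$$t+2<s,\qquad \Ann(F)\subseteq\M^{t+1},\qquad x^{t+1}\circ F=0 .$$

\noindent{\bf Proof of the Claim.} If $H$ is an SI-sequence, use Proposition \ref{SI}. For $s\ge5$ we have $t+2\le d+2<s$. For $s=4$ we have $t=1$, because $h_2<\binom{n+1}{2}$.

If $H$ is not an SI-sequence, let $B=A_F$ be any graded Gorenstein algebra with Hilbert function $H$. Suppose that multiplication $B_1\to B_2$ by some linear form $\ell$ is injective. Then the Hilbert function of $B/\ell B$ begins with $1,\,n-1,\,h_2-n$. For $s\le5$ this says that $H$ is an SI-sequence. For $s=6,7$ we reach the same conclusion, because unimodality gives $0\le h_3-h_2\le\dim(B/\ell B)_3$. So no such $\ell$ exists. Lemma \ref{square}, applied to $F$ with $Z=R_1$, proves the Claim with $t=1$.

\medskip
Choose $y\in P_1$ with $x\circ y\ne0$, and put $G=y^{t+2}$. Since $t+2<2t+2$, the ideal $\Ann(F)^2$ annihilates $G$. Also $2(t+2)\le s+2t+1$. By Lemma \ref{perturb}, the associated graded ring of $A_{F+\kappa G}$ is $A_F$ for every $\kappa$. By Lemma \ref{test}, these two algebras are not isomorphic for general $\kappa$.
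\end{proof}

Rescaling the variables shows that the algebras $A_{F+\kappa G}$ with $\kappa\ne0$ are all isomorphic. We obtain the optimality of Theorem \ref{low}.

\begin{corollary}
Let $H$, $t$ and $F$ be as in Proposition \ref{SI}, with $s\ge t+3$. Then $F$ and $F+y_1^{t+2}$ define non-isomorphic algebras with Hilbert function $H$. In particular, for such $H$ one cannot replace $P_{\le t+1}$ by $P_{\le t+2}$ in Theorem \ref{low}.
\end{corollary}

\begin{example}
For $H=\{1,3,4,\dots,4,3,1\}$ with $s\ge4$ we have $\mathcal O=\{1,x_1,x_2,x_2^2\}$. Hence
$$y_1y_3^{s-1}+(y_2+y_3)^s+(2y_2+y_3)^s+y_1^3$$
defines an algebra with Hilbert function $H$ which is not canonically graded.
\end{example}

For the symmetric sequences not covered by Theorem \ref{sym}, the same method gives necessary conditions.

\begin{proposition}\label{necessary}
Let $H$ be a symmetric determining sequence with $s\ge5$. Put $n=h_1$ and $q=\binom{n+1}{2}-h_2$. Then no graded Gorenstein algebra with Hilbert function $H$ has a non-zero linear form of square zero, and
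$$nh_2\ge\binom{n+2}{3},\qquad nh_3+\binom{q+1}{2}\ge\binom{n+3}{4}.$$
\end{proposition}

\begin{proof}
Let $F$ be a form in $n$ variables with Hilbert function $H$, and let $I=\Ann(F)$. By Lemmas \ref{perturb} and \ref{test}, $T(F)$ contains every form of degree $3$ or $4$ annihilated by $I^2$. These forms make up all of $P_3$ and a subspace of $P_4$ of codimension at most $\binom{q+1}{2}$. The first assertion follows from Lemma \ref{test}. The inequalities follow because, for $j=3,4$, the space $T(F)\cap P_j=P_1\cdot(R_{s-j+1}\circ F)$ has dimension at most $nh_{j-1}$.
\end{proof}

\section{Gorenstein Artin algebras determined by $Q(0)$}

We now allow non-symmetric Hilbert functions. Call $f$ \emph{primitive} if $P_{\le1}\subseteq\M^2\circ f$. Equivalently, $f$ is non degenerate and $(0:\m^2)\subseteq\m^2$ in $A_f$. For a non degenerate $f\in K[y_1,\dots,y_k]$ we put
$$f^{(e)}=f+y_{k+1}^2+\dots+y_{k+e}^2 .$$
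The splitting off of squares in the next lemma is known, see \cite[Proposition 4.5]{CJN15}. The proof of part (3) follows that of Witt's cancellation theorem.

\begin{lemma}\label{squares}
Let $s\ge3$, and let $f,g$ denote non degenerate polynomials of degree $s$.
\begin{enumerate}
\item[(1)] The Hilbert function of $A_{f^{(e)}}$ is that of $A_f$ with $h_1$ increased by $e$.
\item[(2)] Every Artinian Gorenstein local algebra $A$ of socle degree $s$ is isomorphic to some $A_{f^{(e)}}$ with $f$ primitive.
\item[(3)] If $A_{f^{(e)}}\simeq A_{g^{(e)}}$, then $A_f\simeq A_g$.
\end{enumerate}
In particular, a Gorenstein sequence which is not determining remains so when $h_1$ is increased.
\end{lemma}

\begin{proof}
(1) This follows from $\M\circ f^{(1)}=(\M\circ f)\oplus Ky_{k+1}$.

(2) Suppose that $(0:\m^2)$ is not contained in its orthogonal complement $\m^2$. Then there is $w\in(0:\m^2)$ with $w^2\ne0$. Since $w\m$ is the socle, $(0:w)$ is a hyperplane of $\m$ containing $\m^2$ but not $w$. Choose minimal generators $x_1,\dots,x_{m-1}\in(0:w)$ and $x_m=w$ of $\m$.

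The corresponding polynomial is annihilated by $x_m^3$ and by $x_ix_m$ for $i<m$. So it has the form $f(y_1,\dots,y_{m-1})+\alpha y_m^2+\beta y_m$, with $\alpha\ne0$ and $f$ non degenerate. Applying a unit $1+\kappa x_m$ and rescaling $y_m$, we get $\beta=0$ and $\alpha=1$. Now repeat the argument with $f$. The automorphisms and units used for $f$ involve only $x_1,\dots,x_{m-1}$, so they merely rescale $y_m^2$.

(3) We may assume $e=1$. In $A=A_{f^{(1)}}$ take $w=x_{k+1}$. The subalgebra generated by $x_1,\dots,x_k$ is $A_f$. It is contained in $K+(0:w)$, and by (1) the two have the same length. It is therefore enough to show that, up to isomorphism, $K+(0:w)$ does not depend on the choice of $w\in(0:\m^2)$ with $w^2\ne0$.

Let $w'$ be another choice, scaled so that $w'^2=w^2$. After changing the sign of $w'$ if necessary, $v=w-w'$ satisfies $v^2\ne0$. For $a\in\m$ define $c(a)\in K$ by $2av=c(a)v^2$. Let $\rho$ be the linear map with $\rho(1)=1$ and $\rho(a)=a-c(a)v$. For $a,b\in\m$ we have $\rho(a)\rho(b)=ab=\rho(ab)$. Moreover $c(v)=2$ and $c(w)=1$. Hence $\rho$ is an involutive automorphism of $A$ with $\rho(w)=w'$.
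\end{proof}

\begin{lemma}\label{cubics}
Let $f$ be primitive of degree $s\ge4$, and let $H$ be the Hilbert function of $A_f$.
\begin{enumerate}
\item[(1)] If $(0:\m^3)\subseteq\m^2$, then every $g\in f+P_{\le3}$ is primitive, satisfies the same inclusion, and has Hilbert function $H$.
\item[(2)] If $(0:\m^3)\not\subseteq\m^2$, then $H$ is not determining.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in f+P_{\le3}$. Then $\M^3\circ g=\M^3\circ f$, because these spaces contain $K$ and agree modulo $K$. If $g$ is primitive, we get in the same way $\M^2\circ g=\M^2\circ f$, so $A_f$ and $A_g$ have the same length. Their Hilbert functions agree in degrees at most one. They also agree in degrees at least three, because $\M\circ f$ and $\M\circ g$ agree modulo $P_{\le2}$. Hence every primitive $g\in f+P_{\le3}$ has Hilbert function $H$.

(1) By duality the assumption means $(0:\m^2)\subseteq\m^3$, that is, $P_{\le1}\subseteq\M^3\circ f$. This passes to $g$.

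(2) Choose coordinates so that $x_1,\dots,x_r\in(0:\m^3)$ give a basis of $((0:\m^3)+\m^2)/\m^2$. We have $1\le r<m$, since $\m^4\ne0$. The variables $y_1,\dots,y_r$ occur in $f$ only in terms of degree at most three. By duality, $\M^3\circ f$ contains $1,y_{r+1},\dots,y_m$.

Let $g_0$ be obtained from $f$ by replacing the sum of its cubic terms lying in $(y_1,\dots,y_r)^2$ with $y_m(y_1^2+\dots+y_r^2)$. Put $g_1=g_0+y_1^3$. For $i\le r$ and $k=0,1$ we have
$$x_ix_m\circ g_k\equiv2y_i\quad\text{modulo the span of }1,y_{r+1},\dots,y_m .$$
So $g_0$ and $g_1$ are primitive. They have Hilbert function $H$ and the same leading form.

For $\sigma\in\M$, we have $\deg(\sigma\circ g_k)\le2$ if and only if $\deg(\sigma\circ f)\le2$. Hence in $A_{g_k}$ the ideal $(0:\m^3)$ is spanned by $x_1,\dots,x_r$ and elements of $\m^2$. A product of three elements of $(0:\m^3)$ vanishes if one of them is in $\m^2$. Thus $(0:\m^3)^3$ is spanned by the cubic monomials in $x_1,\dots,x_r$. It is zero for $g_0$ and non-zero for $g_1$, so $A_{g_0}\not\simeq A_{g_1}$.
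\end{proof}

In socle degree five these lemmas leave one case open, which we now settle. A form is called \emph{nonsingular} if its partial derivatives vanish simultaneously only at the origin. A nonsingular form of degree at least three has a finite stabilizer in the general linear group, because its derivatives form a regular sequence and so have no linear syzygy.

\begin{proposition}\label{five}
Let $m\ge2$, and let $f=F+G$ be non degenerate, with $0\ne F\in P_5$ and $G\in P_4$. If $(0:\m^3)\subseteq\m^2$ in $A_f$, then the Hilbert function $H$ of $A_f$ is not determining.
\end{proposition}

\begin{proof}
Let $I=\Ann(F)$, $Z=I_1$, $b=\dim Z$ and $n=m-b$. We may assume $F\in K[y_1,\dots,y_n]$. Write $\{1,n,a,a,n,1\}$ for the Hilbert function of $A_F$. Put $W=R_3\circ F$, so that $P_2/W$ is dual to $I_2$. Let $c$ be the rank of the bilinear form $\psi_G(\sigma,\tau)=\langle\sigma\tau,G\rangle$ on $I_2$.

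For $\sigma=\sigma_1+\sigma_2+\cdots$ with $\sigma_i\in R_i$, we have
$$\sigma\circ f=\sigma_1\circ F+(\sigma_1\circ G+\sigma_2\circ F)+(\sigma_2\circ G+\sigma_3\circ F)+\cdots .$$
The assumptions on $f$ say that $\deg(\sigma\circ f)\ge3$ whenever $\sigma_1\ne0$, that is,
\begin{equation}\label{star}
z\circ G\notin R_2\circ F\quad\text{for all }0\ne z\in Z .
\end{equation}
Under this condition the leading forms in $R\circ f$ of degrees $4$, $3$, $2$ span $R_1\circ F$, $(Z\circ G)\oplus(R_2\circ F)$, $I_2\circ G+W$ respectively. Therefore
$$H=\{1,\;m,\;a+c,\;a+b,\;n,\;1\}.$$
Call a pair consisting of a quintic and a quartic \emph{admissible} if it satisfies \eqref{star} and has the same numbers $a,b,c$. Every admissible pair gives the Hilbert function $H$. We record four observations.

\medskip
(A) If an admissible pair satisfies $x^2\circ(F+G)=0$ with $0\ne x\in R_1$, then $H$ is not determining. Indeed, add a general multiple of $y^3$, where $y\in P_1$ and $x\circ y\ne0$, and apply Lemmas \ref{cubics}(1) and \ref{test}.

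(B) If $(F,G)$ and $(F,G')$ give isomorphic algebras, then by Lemma \ref{top} we have $G'-\kappa\gamma G\in N(F)$ for some $\kappa\in K^*$ and some $\gamma$ in $\Stab(F)\subseteq GL_m(K)$. By \eqref{adj}, $N(F)$ is orthogonal to $(I_2)^2$, so $\psi_{G'}=\kappa\psi_{\gamma G}$. Write $G|_Z$ for the quartic $z\mapsto\langle z^4,G\rangle$ on $Z$. Since $\gamma$ preserves $Z$, the form $G|_Z$ is nonsingular if and only if $G'|_Z$ is.

(C) If $a<n$, then Lemma \ref{square}, applied to $F$ in $n$ variables, gives a non-zero linear form $x$ in $x_1,\dots,x_n$ with $x^2\circ F=0$. If $a\ge n$, a general sum of $a$ fifth powers of linear forms in $y_1,\dots,y_n$ has the same Hilbert function as $F$. It is nonsingular in these variables, and its space $W$ is spanned by the squares of the $a$ linear forms.

(D) Suppose $c\ge b$, and let $L_1,\dots,L_c\in P_1$ be general. Then $F$ and $G_\lambda=\sum\lambda_jL_j^4$ form an admissible pair for \emph{every} $\lambda\in(K^*)^c$. Indeed, squares span $P_2$ and $c\le\dim P_2/W$, so the $L_j^2$ are independent modulo $W$. Hence $\psi_{G_\lambda}$ has rank $c$. Suppose that $z\in Z$ and $z\circ G_\lambda\in R_2\circ F$. Applying $v\in R_1$ with all $v\circ L_j\ne0$, we get $\sum\lambda_j(z\circ L_j)(v\circ L_j)L_j^2\in W$. Thus $z\circ L_j=0$ for all $j$, and $z=0$ because $c\ge b$.

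\medskip
If $b=c=0$, then $H$ is symmetric and Theorem \ref{sym} applies. The remaining possibilities are as follows.

\medskip\noindent{\bf Case 1: $c<b$.} For every $\ell\in R_1$, multiplication by $\ell$ from $Z$ to $I_2/\operatorname{rad}\psi_G$ has a non-zero kernel. Since $ZR_1\subseteq I_2$, Lemma \ref{square} gives $0\ne z\in Z$ with $z^2\circ G=0$. As $z\circ F=0$, we conclude by (A).

\medskip\noindent{\bf Case 2: $c=b\ge1$.} We may take $G=\sum_{i>n}y_i^4$. If $a<n$, we conclude by (C) and (A). If $a\ge n$, take for $F$ the sum of powers in (C), and let $L^5$ be one of its summands. Put
$$G'=L^2y_m^2+\sum_{n<i<m}y_i^4 .$$
Condition \eqref{star} holds for $G'$, since $R_2\circ F\subseteq K[y_1,\dots,y_n]$. As $L^2\in W$, the space $I_2\circ G'$ has basis $Ly_m,y_{n+1}^2,\dots,y_{m-1}^2$ modulo $W$. So $(F,G')$ is admissible. Now $G|_Z$ is nonsingular and $G'|_Z$ is not, and we conclude by (B).

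\medskip\noindent{\bf Case 3: $c>b\ge1$.} We use (D). For general $\lambda$ the form $G_\lambda|_Z$ is nonsingular, since it specializes to a sum of $b$ independent fourth powers. On the other hand, as $c>b$, there is a relation $\sum\mu_jL_j|_Z=0$ with all $\mu_j\ne0$. Choose $z\in Z$ with all $z\circ L_j\ne0$, and put $\lambda_j=\mu_j/(z\circ L_j)^3$. Then $G_\lambda|_Z$ is singular at $z$, and we conclude by (B).

\medskip\noindent{\bf Case 4: $b=0$, $c\ge1$ and $a<n$.} Take $x$ as in (C). If $a\le3$, Macaulay's bound from degree three to degree four would give $n\le a$. Hence $n\ge5$, and
$$\dim P_2/W\ge\binom{n+1}{2}-n+1\ge2n .$$
The squares of the linear forms annihilated by $x$ span a subspace of codimension $n$ in $P_2$. Its image in $P_2/W$ has dimension at least $n$. So if $c\le n$, we can choose such linear forms $L_1,\dots,L_c$ with squares independent modulo $W$. The pair $(F,\sum L_j^4)$ is admissible, and (A) applies.

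If $c>n$, take general $L_j$ and a relation $\sum\mu_jL_j=0$ with all $\mu_j\ne0$. For $\lambda_j=\mu_j/(x\circ L_j)^3$ we get $x^3\circ(F+G_\lambda)=0$. By (D), the pair $(F,G_\lambda+\kappa L_1^4)$ is admissible for $\kappa\ne-\lambda_1$. Since $\langle x^4,L_1^4\rangle\ne0$, we conclude by Lemma \ref{test}.

\medskip\noindent{\bf Case 5: $b=0$, $c\ge1$, $a\ge n$ and $\dim I_2\ge2$.} Take $F$ nonsingular, as in (C), so that $\Stab(F)$ is finite. The pairs in (D) give infinitely many pairwise non-proportional forms $\psi_{G_\lambda}$. For $c\ge2$ this is seen by varying $\lambda_1$. For $c=1$ it is seen by varying $L_1$, because the squares of general linear forms span $P_2/W$, which has dimension at least two. We conclude by (B).

\medskip\noindent{\bf Case 6: $b=0$ and $c=\dim I_2=1$.} Here $a=\binom{n+1}{2}-1\ge n$. Let $F=y_1F_4+F_5$, with $F_4,F_5$ general forms of degrees $4,5$ in $y_2,\dots,y_n$. By Proposition \ref{SI} and semicontinuity, $F$ has the required Hilbert function, and $I_2=Kx_1^2$.

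Hence $\Stab(F)$ preserves the span $V$ of $y_2,\dots,y_n$ and the line spanned by $x_1\circ F=F_4$. Since $F_4$ is nonsingular, the identity component $\Stab(F)^0$ acts on $V$ by scalars. An element of $\Stab(F)$ acting trivially on $V$ fixes $F_4$ and $F_5$, and therefore also $y_1$. So $\Stab(F)^0$ embeds in $K^*$, and its orbits are points or copies of $K^*$. It is thus not transitive on $\mathbb P(P_1)\setminus\mathbb P(V)\simeq\mathbb A^{n-1}$. As this space is connected, $\Stab(F)$ is not transitive either.

Choose $L,L'\in P_1\setminus V$ representing different orbits. Both $(F,L^4)$ and $(F,L'^4)$ are admissible. Suppose that $L'^4-\kappa(\gamma L)^4\in N(F)$ with $\gamma\in\Stab(F)$. Applying $x_1^3$, which annihilates $N(F)$, shows that $L'$ is proportional to $\gamma L$. This is a contradiction, and we conclude by (B).
\end{proof}

For a Gorenstein sequence $H$ with $s\ge3$, let $H^\circ$ be the sequence obtained by replacing $h_1$ with $h_{s-1}$. For instance, $\{1,m,n,1\}^\circ=\{1,n,n,1\}$.

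\begin{theorem}\label{MAIN}
Let $H$ be a Gorenstein sequence of socle degree $s$ satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $s\le5$;
\item[(ii)] $H^\circ$ is an SI-sequence;
\item[(iii)] $s\le7$ and $H^\circ$ is a symmetric unimodal Gorenstein sequence.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(a)] Artinian Gorenstein local algebras $A$ and $B$ with Hilbert function $H$ are isomorphic whenever $Q_A(0)\simeq Q_B(0)$;
\item[(b)] $s\le3$, or $H=\{1,m,1,\dots,1\}$ for some $m$, or $H=\{1,n,\binom{n+1}{2},n,1\}$ for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). By \cite{Sal79}, there is only one Gorenstein $K$-algebra with a given Hilbert function $\{1,m,1,\dots,1\}$. The other non-trivial cases are those of \cite{ER12,ER15}. They follow from Theorem \ref{low} with $t=1$ and $t=2$.

Assume that (b) fails. We show that $H$ is not determining. By Lemma \ref{squares}, we may first decrease $h_1$, provided that the result is a Gorenstein sequence.

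Let $s\ge6$. Then $H^\circ$ is a symmetric Gorenstein sequence, and $h_{s-1}\ge2$ because $H\ne\{1,m,1,\dots,1\}$. By Theorem \ref{sym}, $H^\circ$ is not determining.

Let $s=4$ or $s=5$. Write an algebra with Hilbert function $H$ as $A_{f^{(e)}}$ with $f$ primitive. Since (b) fails, $A_f$ has embedding dimension at least two. By Lemma \ref{cubics}, we may assume that $(0:\m^3)\subseteq\m^2$ in $A_f$ and that $f$ has no terms of degree at most three. For $s=5$ we conclude by Proposition \ref{five}.

For $s=4$ the polynomial $f$ is a form, so its Hilbert function is $\{1,n,h,n,1\}$ with $n\ge2$. If $h<\binom{n+1}{2}$, Theorem \ref{sym} applies. If $h=\binom{n+1}{2}$, then $e\ge1$ because (b) fails. As $h-1\ge n$, Proposition \ref{SI} gives a quartic $F$ with Hilbert function $\{1,n,h-1,n,1\}$. The polynomial $F+y_{n+1}^3$ is primitive with Hilbert function $\{1,n+1,h,n,1\}$, and $x_{n+1}\in(0:\m^3)\setminus\m^2$. By Lemma \ref{cubics}(2), this sequence is not determining.
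\end{proof}

A canonically graded Gorenstein algebra has a symmetric Hilbert function, and symmetric Gorenstein sequences with $h_1\le3$ are SI-sequences \cite[Theorem 4.2]{Sta78}. We obtain the following consequence.

\begin{corollary}
Let $H$ be a Gorenstein sequence with $s\le5$ or $h_1\le3$. Every Artinian Gorenstein local algebra with Hilbert function $H$ is canonically graded if and only if $H$ is one of
$$\{1,\dots,1\},\qquad\{1,n,1\},\qquad\{1,n,n,1\},\qquad\{1,n,\tbinom{n+1}{2},n,1\}.$$
\end{corollary}

\begin{remark}\label{open}
We do not know whether Theorem \ref{MAIN} holds without conditions (i)--(iii). Any further determining sequence has $s\ge6$. If it is symmetric, then it is not an SI-sequence and it satisfies the conditions of Proposition \ref{necessary}. In particular, it is not the Hilbert function of the idealization of a level algebra by its canonical module, since such a ring has non-zero linear forms of square zero. This excludes the construction of non-unimodal sequences introduced in \cite{Sta78}.
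\end{remark}

\end{document}
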